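# The representation problem for safe contraction

Claude

*Autonomous unpublished manuscript*

## 1 Introduction and motivation

All languages in this paper are classical propositional ones.

### 1.1 Context

An agent who gives up a belief $\varphi$ has to break every argument for $\varphi$ in his theory $K$. Two ways to do this were published in 1985.

1. Partial meet contraction [AGM85] chooses among the maximal subsets of $K$ which do not imply $\varphi$.
2. Safe contraction [AM85] looks at the minimal subsets of $K$ which do imply $\varphi$. It removes their weakest members, where "weaker" is an acyclic relation on $K$, called a hierarchy.

The first construction came with a representation theorem: it gives exactly the operators which satisfy the six basic AGM postulates. For the second, Alchourrón and Makinson showed that these postulates hold, but gave no converse.

Later work characterized a narrower and a wider class. Regular and virtually connected hierarchies give exactly the operators satisfying all eight AGM postulates, see [AM86] for the finite case and [Rot92] for the general one. Hansson [Han94] replaced the hierarchy by an arbitrary incision function and characterized the resulting kernel contractions. The characterization of safe contraction itself has remained open. The survey [RH14] describes the state of the subject.

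### 1.2 Summary of results

We solve this problem. The answer has a positive and a negative part, and the difference lies in whether the hierarchy may use new propositional variables.

| Situation | Result | Reference |
|---|---|---|
| New variables allowed | The basic postulates and one new scheme, Joint Success, characterize safe contraction. The hierarchy can be chosen transitive. | Proposition 3.5 |
| Universal postulates | The same conditions give all valid ones. No finite set of universal postulates does. | Corollary 3.10 |
| Fixed countably infinite language | Safety is complete analytic. No countable set of postulates characterizes it, even if they are infinitary. | Proposition 4.4 |
| Fixed finite languages | No finite set of first order postulates characterizes safety in all of them. | Proposition 4.9 |

Proposition 3.5 also locates safe contraction within AGM theory. Up to new variables, a basic contraction is safe iff it never retains more than some one contraction satisfying all eight postulates.

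### 1.3 Central idea

A hierarchy compares formulas, and we turn it into arrows between models. A formula is safe iff each of its relevant countermodels has an arrow to a suitable other model (Fact 2.3).

Two things follow. First, arrows descend in a lexicographic order, and this gives Joint Success. Second, one countermodel without an arrow makes the whole formula unsafe, so a model can switch off the arrows of other models. If we have enough copies of each model, we can use such switches to obtain exactly the contraction we want. If we have no copies, the switches force comparisons between formulas, and these comparisons can code hard problems.

### 1.4 Historical remarks

Several tools come from elsewhere.

- Copies of models are a standard device for representing nonmonotonic logics, see [KLM90], [Sch92].
- The examples in Section 4 have points which disable arrows. Such structures are the higher preferential structures of Gabbay and Schlechta [GS08].
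- On finite sets, the algebraic form of Joint Success is a known condition of choice theory. It describes the choice functions which contain the choice of a linear order, see [Fis76], [Mou85].
- The repair argument in Corollary 3.10 follows the impossibility proofs in [Sch04], [GS08], see also [Ben06].
- Turán and Yaggie [TY14] used monadic second order logic to show that certain classes of revision operators have no characterization. Section 4.3 takes the same route.

### 1.5 Overview

Section 2 gives the definitions and the translation to models. Section 3 contains the positive results, and Section 4 the negative ones.

## 2 Basic definitions and results

### 2.1 Contractions and choice functions

Let $L$ be a language and $M$ its set of models, with the standard topology. Thus $M$ is compact, and the clopen sets are those defined by a formula. We write $M(T)$ for the set of models of $T$, and
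$$[\varphi]:=M(\neg\varphi)$$
for the set of **countermodels** of $\varphi$. So $T\vdash\varphi$ iff the sets $[a]$, $a\in T$, cover $[\varphi]$.

$K$ is a deductively closed theory, and $\mathcal Y:=\{[\varphi]:\varphi\in K\}$. These are the clopen sets disjoint from $M(K)$.

**Definition 2.1.** An operator $\div$ assigns a set of formulas $K\div\varphi$ to each formula $\varphi$. It is a *basic contraction* iff it satisfies (1)–(6) below, and a *full AGM contraction* iff it satisfies (1)–(8).

1. $K\div\varphi$ is deductively closed.
2. $K\div\varphi\subseteq K$.
3. If $\varphi\notin K$, then $K\div\varphi=K$.
4. If $\nvdash\varphi$, then $\varphi\notin K\div\varphi$.
5. If $\psi\in K$, then $\varphi\to\psi\in K\div\varphi$.
6. If $\vdash\varphi\leftrightarrow\psi$, then $K\div\varphi=K\div\psi$.
7. $(K\div\varphi)\cap(K\div\psi)\subseteq K\div(\varphi\wedge\psi)$.
8. If $\varphi\notin K\div(\varphi\wedge\psi)$, then $K\div(\varphi\wedge\psi)\subseteq K\div\varphi$.

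A *choice function* $\gamma$ assigns to each $P\in\mathcal Y$ a closed set $\gamma(P)\subseteq P$, which is nonempty if $P$ is. It is well known that basic contractions and choice functions correspond one to one, by
$$M(K\div\varphi)=M(K)\cup\gamma([\varphi])\qquad\text{for }\varphi\in K.$$
Indeed, put $\gamma([\varphi]):=M(K\div\varphi)\cap[\varphi]$. Then (6) makes $\gamma$ well defined, (1) and (4) give nonemptiness, and (2) and (5) give the equation. The converse is a direct check. Postulates (7) and (8) become

$(\gamma7)$ $\gamma(P\cup Q)\subseteq\gamma(P)\cup\gamma(Q)$,

$(\gamma8)$ if $\gamma(P\cup Q)\cap P\neq\emptyset$, then $\gamma(P)\subseteq\gamma(P\cup Q)$.

### 2.2 Safe contraction

**Definition 2.2** ([AM85]).

1. A *hierarchy* is a relation $<$ on $K$ without cycles $a_1<\dots<a_n<a_1$, $n\geq1$. It is *normal* iff it respects logical equivalence.
2. A *$\varphi$-kernel* is a minimal subset of $K$ which implies $\varphi$.
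3. $a\in K$ is *safe for $\varphi$* iff every $\varphi$-kernel containing $a$ contains some $b<a$.
4. The *safe contraction* given by $<$ lets $K\div\varphi$ be the deductive closure of the formulas safe for $\varphi$.

Every safe contraction is a basic contraction [AM85]. Safety depends only on $P=[\varphi]$, so we also say "safe for $P$". The choice function of a safe contraction is
$$\gamma(P)=P-\bigcup\{[a]:a\text{ is safe for }P\}.\tag{$*$}$$

We never assume that a given hierarchy is normal, and all hierarchies we construct are normal. So the results hold under either convention. We describe a normal hierarchy by a relation $\prec$ on $\mathcal Y$, with $b<a$ iff $[b]\prec[a]$, and then speak of safe sets.

### 2.3 Safety in terms of models

Fix a hierarchy. For $a\in K$ and models $u,x$, write $u\to_a x$ iff

- $u\in[a]$ and $x\notin[a]$, and
- $b<a$ holds for every $b\in K$ with $x\in[b]$ and $u\notin[b]$.

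We call this an *arrow* of $a$.

**Fact 2.3.** Let $P\in\mathcal Y$ and $a\in K$.

1. $a$ is safe for $P$ iff for every $u\in[a]\cap P$ there is $x\in P$ with $u\to_a x$.
2. Suppose $u\in[a]\cap P$, and there is $b\in K$ with $b\not<a$, $u\notin[b]$ and $P-[a]\subseteq[b]$. Then $a$ is not safe for $P$.
3. If $[a]$ meets $P$ and nothing is below $a$, then $a$ is not safe for $P$.

**Proof.** Let $P=[\varphi]$.

(1) "$\Leftarrow$": Let $X$ be a $\varphi$-kernel containing $a$. By minimality, some $u\in P$ is a model of $X-\{a\}$, and then $u\in[a]$. Take $x\in P$ with $u\to_a x$. As $X\vdash\varphi$, we have $x\in[b]$ for some $b\in X$. Since $x\notin[a]$, we have $b\neq a$, so $u\notin[b]$. Thus $b<a$.

"$\Rightarrow$": Suppose $u\in[a]\cap P$ has no arrow into $P$. For each $x\in P-[a]$ choose $b_x\in K$ with $x\in[b_x]$, $u\notin[b_x]$ and $b_x\not<a$. By compactness, $a$ and finitely many $b_x$ imply $\varphi$. Take a kernel inside this finite set. It contains $a$, because $u$ lies in no $[b_x]$, and it contains nothing below $a$.

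(2) The formula $b$ shows that $u$ has no arrow into $P$.

(3) Use (2) with $[b]=P-[a]$. $\Box$

### 2.4 Postulates

To state negative results, we have to say what a postulate is.

**Definition 2.4.** The *atomic* statements are "$\vdash\sigma$", "$\sigma\in K$" and "$\sigma\in K\div\tau$", where $\sigma,\tau$ are Boolean combinations of variables for formulas.

1. A *universal* postulate is a universally quantified finite Boolean combination of atomic statements.
2. A *first order* postulate may use both quantifiers over formulas, arbitrarily nested.
3. An *infinitary* postulate may, in addition, use countable conjunctions and disjunctions.

All eight AGM postulates can be written as universal ones.

## 3 Representation with copies

### 3.1 Joint Success

Success, postulate (4), says that what survives contraction by $\varphi$ cannot give back $\varphi$. The new condition says this of several contractions together.

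**Definition 3.1.** For $n\geq1$, consider

$(JS_n)$ Suppose $\varphi_i\vdash\psi_i$ and $\psi_i\in K\div\varphi_i$ for $i=1,\dots,n$. If $\psi_1\wedge\dots\wedge\psi_n\vdash\varphi_1\wedge\dots\wedge\varphi_n$, then $\vdash\varphi_1\wedge\dots\wedge\varphi_n$.

*Joint Success*, $(JS)$, is the set of all $(JS_n)$.

For the algebraic version, call $r=(P_r,R_r)$ a *rejection* iff $P_r,R_r\in\mathcal Y$, $P_r\neq\emptyset$ and $R_r\subseteq P_r-\gamma(P_r)$. As $\gamma(P)$ is closed, every point of $P-\gamma(P)$ lies in $R$ for some rejection $(P,R)$.

For a basic contraction, $(JS)$ is equivalent to

$(\gamma JS)$ $\ \bigcup_{r\in F}R_r\neq\bigcup_{r\in F}P_r$ for every finite nonempty set $F$ of rejections.

To see this, note that the hypotheses of $(JS_n)$ put all $\psi_i$, and hence all $\varphi_i$, into $K$. Now take the pairs $([\varphi_i],[\psi_i])$, omitting those where $\varphi_i$ is a tautology.

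**Fact 3.2.** Every safe contraction satisfies $(JS)$.

**Proof.** Suppose $U:=\bigcup_{r\in F}P_r=\bigcup_{r\in F}R_r$ for some finite nonempty $F$. By $(*)$ and compactness, each $R_r$ is covered by finitely many $[a]$ with $a$ safe for $P_r$. List all formulas used here as $a_1,\dots,a_m$. As $<$ has no cycles, we can arrange that $a_j<a_l$ implies $j>l$.

Give each model $u$ the word $\chi(u)\in\{0,1\}^m$ with $\chi(u)_j=1$ iff $u\in[a_j]$. Choose $u\in U$ whose word is lexicographically least.

There are $r\in F$ and $l$ such that $u\in[a_l]\cap P_r$ and $a_l$ is safe for $P_r$. By Fact 2.3, $u\to_{a_l}x$ for some $x\in P_r\subseteq U$. Then $\chi(x)_l<\chi(u)_l$. For $j<l$ we have $\chi(x)_j\leq\chi(u)_j$, since otherwise $a_j<a_l$. So $\chi(x)$ is lexicographically smaller than $\chi(u)$, a contradiction. $\Box$

### 3.2 Ordering the rejections

The next fact is the only place where the completeness proof uses Joint Success.

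**Fact 3.3.** Assume $(\gamma JS)$. Then there are a linear order $\sqsubseteq$ on the rejections, and points $x_r\in P_r$, such that
$$r\sqsubseteq s\ \text{ implies }\ x_r\notin R_s.$$

**Proof.** Call a linear order on a set of rejections *good* iff $P_r\not\subseteq R_{s_1}\cup\dots\cup R_{s_l}$ whenever $r\sqsubseteq s_1,\dots,s_l$.

Every finite set $F$ has a good order. If $F\neq\emptyset$, then by $(\gamma JS)$ some $P_r$, $r\in F$, contains a point outside all $R_s$, $s\in F$. Make this $r$ the least element, and order $F-\{r\}$ by induction.

Each requirement on a good linear order mentions only finitely many comparisons. So by propositional compactness, the set of all rejections has a good order. Finally, $P_r$ is compact and the $R_s$ are open, so $P_r-\bigcup_{s\sqsupseteq r}R_s$ is nonempty. Choose $x_r$ there. $\Box$

### 3.3 The representation result

**Definition 3.4.** Let $L'$ arise from $L$ by adding variables. An operator $\div'$ for an $L'$-theory $K'$ *extends* $\div$ iff $K'\cap L=K$ and $(K'\div'\varphi)\cap L=K\div\varphi$ for all $\varphi\in L$.

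**Proposition 3.5.** Let $L$ have any cardinality, and let $\div$ be an operator for $K$. The following are equivalent.

(a) $\div$ has an extension which is a safe contraction.

(b) $\div$ has an extension which is the safe contraction of a transitive and normal hierarchy.

(c) $\div$ is a basic contraction and satisfies $(JS)$.

(d) $\div$ is a basic contraction, and there is a full AGM contraction $\div^*$ for $K$ with $K\div\varphi\subseteq K\div^*\varphi$ for all $\varphi$.

In (b), it suffices to add one new variable for each old one, and two more.

**Proof.** (b) $\Rightarrow$ (a) is trivial.

(a) $\Rightarrow$ (c): Universal postulates pass from $\div'$ to $\div$. So this follows from Fact 3.2.

(d) $\Rightarrow$ (c): Let $\gamma^*$ be the choice function of $\div^*$, so $\gamma^*(P)\subseteq\gamma(P)$ for all $P$. Given a finite nonempty set $F$ of rejections, put $U:=\bigcup_{r\in F}P_r$ and take $x\in\gamma^*(U)$. If $x\in P_r$, then $(\gamma7)$ for $P_r$ and $U-P_r$ gives $x\in\gamma^*(P_r)\subseteq\gamma(P_r)$. So $x$ lies in no $R_r$, $r\in F$.

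(c) $\Rightarrow$ (d): Take $\sqsubseteq$ from Fact 3.3, and put $S_r:=M-\bigcup_{s\sqsupseteq r}R_s$. These closed sets form a chain, and $S_r$ meets $P_r$ but not $R_r$. For $P\neq\emptyset$ define
$$\gamma^*(P):=P\cap\bigcap\{S_r:S_r\cap P\neq\emptyset\}.$$
This set is closed, and it is nonempty by compactness. It misses $R$ for every rejection $(P,R)$, so $\gamma^*(P)\subseteq\gamma(P)$. If $Q\subseteq P$ meets $\gamma^*(P)$, then $P$ and $Q$ meet the same $S_r$, so $\gamma^*(Q)=\gamma^*(P)\cap Q$. This gives $(\gamma7)$ and $(\gamma8)$.

It remains to show (c) $\Rightarrow$ (b), which is the main step.

**The idea.** For each rejection $r=(P,R)$ we want a set $A_r$ which is safe when we contract by $P$, and for no other nonempty set of the old language. It will then remove $R$ from $P$, with no effect on other contractions. We use four types of copies of each model.

- The *low* copies carry the result.
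- The *stop* copies over the complement of $P$ make $A_r$ unsafe when a model outside $P$ is present.
- The *high* copies need arrows to the *mid* copies of all models in $P$. They make $A_r$ unsafe when a model of $P$ is missing.

Further sets $J_P$ remove all copies except the low ones. The order $\sqsubseteq$ keeps the hierarchy free of cycles.

**Construction 3.6.**

(1) Let $L'$ have the variables of $L$, a disjoint copy of them, and two more. Its models are the triples $(w,y,t)$ with $w,y\in M$ and $t\in\Theta:=\{\mathrm{low},\mathrm{mid},\mathrm{high},\mathrm{stop}\}$. Formulas of $L$ are evaluated at $w$. For $P\in\mathcal Y$ write $\hat P:=P\times M\times\Theta$.

(2) Let $K'$ be generated by $K$ and the formula saying $t=\mathrm{mid}$. Then $M(K')=M(K)\times M\times\{\mathrm{mid}\}$, so $K'\cap L=K$. Let $\mathcal Y'$ consist of the clopen sets disjoint from $M(K')$.

(3) For each rejection $r=(P,R)$, and each nonempty $P\in\mathcal Y$, define
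$$A_r:=(R\times M\times\{\mathrm{low}\})\ \cup\ (M\times P\times\{\mathrm{high}\})\ \cup\ ((M-P)\times M\times\{\mathrm{stop}\}),$$
$$J_P:=(P\times M\times\{\mathrm{mid},\mathrm{stop}\})\ \cup\ (M\times M\times\{\mathrm{high}\}).$$
These sets are in $\mathcal Y'$. The set $A_r$ determines $r$. It has no mid points, so it differs from all $J_P$.

(4) Take $\sqsubseteq$ and the $x_r$ from Fact 3.3. We use the following *links*, for all $w,y\in M$:

- $(\alpha)$ from $(w,y,\mathrm{high})$ to $(y,w,\mathrm{mid})$,
- $(\beta_r)$ from $(w,y,\mathrm{low})$ to $(x_r,x_r,\mathrm{low})$, if $w\in R_r$,
- $(\delta)$ from $(w,y,t)$ to $(w,y,\mathrm{low})$, if $t\neq\mathrm{low}$.

A link *enters* a set $B$ iff it starts outside $B$ and ends in $B$.

(5) For $B\in\mathcal Y'$ define

- $B\prec A_r$ iff $B$ is entered by an $\alpha$-link, or by a $\beta_s$-link with $s\sqsubseteq r$,
- $B\prec J_P$ iff $B$ is entered by some link.

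No other set has anything below it.

**Claim 3.7.** $\prec$ is irreflexive and transitive, and thus a hierarchy.

**Proof.** No link enters $J_P$, as the $\alpha$-links start inside it and the other links end outside it. So $J_P$ is below nothing.

No $\alpha$-link enters any $A_q$, as it has no mid points. If a $\beta_s$-link enters $A_q$, then $x_s\in R_q$, so $q\sqsubset s$ by Fact 3.3. Hence $A_q\prec A_r$ implies $q\sqsubset r$. This proves irreflexivity.

Let $B\prec C\prec D$. The middle set $C$ must be some $A_q$. Then $D$ is some $J_P$, or some $A_r$ with $q\sqsubset r$. In both cases, the link which shows $B\prec A_q$ also shows $B\prec D$. $\Box$

**Claim 3.8.** Let $Q\in\mathcal Y$ be nonempty.

1. $J_Q$ is safe for $\hat Q$.
2. $A_r$ is safe for $\hat Q$ iff $P_r=Q$.

**Proof.** Let $A$ be some $A_r$ or $J_P$, and consider a link used in (5) to define what is below $A$. If it starts in $A$ and ends outside $A$, then it is an arrow of $A$. We apply Fact 2.3.

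(1) Every point of $J_Q\cap\hat Q$ has a $\delta$-link into $\hat Q-J_Q$.

(2) Let $r=(P,R)$, and suppose first that $P=Q$. Then $A_r\cap\hat Q$ has only low and high points. The low points have $\beta_r$-links to $(x_r,x_r,\mathrm{low})$, which lies in $\hat Q-A_r$ because $x_r\in P-R$. A high point $(w,y,\mathrm{high})$ has $y\in Q$, so its $\alpha$-link ends in $\hat Q-A_r$. Thus $A_r$ is safe for $\hat Q$.

Suppose now that $P\neq Q$. Put
$$D:=(M\times(P-Q)\times\{\mathrm{high}\})\cup((Q-P)\times M\times\{\mathrm{stop}\}),$$
$$B:=\bigl(\hat Q\cup(M\times M\times\{\mathrm{low},\mathrm{high}\})\bigr)-D.$$
Then $B\in\mathcal Y'$. As $D\subseteq A_r$, we have $\hat Q-A_r\subseteq B$. As $P\neq Q$ and $Q\neq\emptyset$, there is a point $u\in D\cap\hat Q$, and $u\notin B$.

All $\beta$-links start in $B$. If an $\alpha$-link ends at $(y,w,\mathrm{mid})\in B$, then $y\in Q$, so its start $(w,y,\mathrm{high})$ is in $B$ too. Hence $B\not\prec A_r$. By Fact 2.3 (2), $A_r$ is not safe for $\hat Q$. $\Box$

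**Claim 3.9.** The safe contraction $\div'$ given by $\prec$ extends $\div$.

**Proof.** Let $\varphi\in L$. If $\varphi$ is a tautology or $\varphi\notin K$, then $K'\div'\varphi=K'$ and $K\div\varphi=K$.

Otherwise let $Q:=[\varphi]\in\mathcal Y$. By Fact 2.3 (3) and Claim 3.8, a safe set for $\hat Q$ which meets $\hat Q$ is some $J_P$ or some $A_{(Q,R)}$. The safe set $J_Q$ covers all points of $\hat Q$ which are not low, and no $J_P$ has a low point. The safe sets $A_{(Q,R)}$ together cover exactly the low points over $Q-\gamma(Q)$. So by $(*)$,
$$\gamma'(\hat Q)=\gamma(Q)\times M\times\{\mathrm{low}\}.$$
Thus a formula of $L$ is in $K'\div'\varphi$ iff it holds in $M(K)\cup\gamma(Q)$, that is, iff it is in $K\div\varphi$.

$\Box$ (Claim 3.9 and Proposition 3.5)

### 3.4 The valid postulates

**Corollary 3.10.**

1. A universal postulate holds for all safe contractions iff it holds for all basic contractions satisfying $(JS)$.
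2. No finite set of universal postulates which hold for all safe contractions implies $(JS)$.

**Proof.** (1) follows from Fact 3.2 and Proposition 3.5, as universal postulates pass from an extension to the original operator.

(2) Let $n\geq3$. In a finite language, take distinct models $w_i$, $i\in\mathbb Z/n\mathbb Z$, and let $M(K)$ consist of the other models. Put $\gamma(\{w_i,w_{i+1}\}):=\{w_{i+1}\}$, and $\gamma(P):=P$ for all other $P$. The $n$ rejections $(\{w_i,w_{i+1}\},\{w_i\})$ violate $(\gamma JS)$.

Suppose we repair one pair, by setting $\gamma(\{w_j,w_{j+1}\}):=\{w_j,w_{j+1}\}$. Then $(\gamma JS)$ holds. For if $U=\bigcup_F P_r=\bigcup_F R_r$ is nonempty, then $w_i\in U$ implies $w_{i+1}\in U$. So $w_j\in U$, but $w_j$ lies in no $R_r$.

Now take a valid universal postulate with fewer than $n$ occurrences of $\div$. Any instance of it leaves one of the $n$ pairs unmentioned as an argument of $\div$. Repairing that pair does not change the truth value of the instance, and after the repair the instance is true by (1). So the unrepaired operator satisfies the postulate. For large $n$, this applies to every member of a given finite set. $\Box$

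## 4 No characterization in a fixed language

### 4.1 Graphs with blockers

Both negative results use operators of the same simple kind, so we treat their common part first.

**Definition 4.1.** A *graph with blockers* is an acyclic directed graph on a set $N$, in which each link $(u,x)$ has a finite set of *blockers*, a subset of $N$. For finite $X\subseteq N$, let $g(X)$ be the set of those $u\in X$ for which there is no link $(u,x)$ with $x\in X$ and no blocker in $X$.

As the graph is acyclic, $g(X)\neq\emptyset$ for $X\neq\emptyset$.

Suppose $M-M(K)$ is identified with $N\times C$, where $N$ is discrete and $C$ is a single point or the Cantor space. Then $\mathcal Y$ consists of the compact open subsets of $N\times C$. For $P\in\mathcal Y$, the section $P_c:=\{u:(u,c)\in P\}$ is finite, and it is locally constant as a function of $c$. So
$$\gamma(P):=\{(u,c):u\in g(P_c)\}$$
is a choice function. We call its contraction the *contraction of the graph*.

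This contraction always satisfies $(JS)$. Given rejections with $U=\bigcup_F P_r$, choose $c$ with $U_c\neq\emptyset$, and $u\in U_c$ with no link into $U_c$. Then $(u,c)$ lies in no $R_r$.

The first lemma says what any hierarchy for such a contraction has to do.

**Lemma 4.2.** Suppose a hierarchy $<$ gives the contraction of the graph. Fix $c\in C$, and write $\langle a\rangle$ for the finite set $[a]_c$. Write $u\to_a x$ for $(u,c)\to_a(x,c)$, and "safe for $X$" for "safe for $X\times C$". Let $X\subseteq N$ be finite.

1. $u\in X-g(X)$ iff $u\in\langle a\rangle\cap X$ for some $a$ which is safe for $X$.
2. If $a$ is safe for $X$ and $u\in\langle a\rangle\cap X$, then there is a link $(u,x)$ with $x\in X$ and $u\to_a x$.
3. If $a$ is safe for $X$, $u\in\langle a\rangle\cap X$ and $u\in g(X\cup\{z\})$, then $z\in\langle a\rangle$.
4. If $u\to_a x$, $x\in\langle b\rangle$ and $u\notin\langle b\rangle$, then $b<a$.

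**Proof.** (1) is $(*)$, and (4) is the definition of an arrow. Put $P:=X\times C$.

(2) Let $E$ be the set of $x\in X-\langle a\rangle$ such that $(u,x)$ is a link. Suppose $u\to_a x$ fails for all $x\in E$. For each of them choose $b_x\not<a$ with $x\in\langle b_x\rangle$ and $u\notin\langle b_x\rangle$. Choose a clopen $V\ni c$ on which the sections of $[a]$ and of all $[b_x]$ are constant. Put
$$P':=(\{u\}\times V)\cup\bigl(P-([a]\cup(E\times V))\bigr).$$
The points of $[a]\cap P'$ are the $(u,d)$ with $d\in V$. Each of them has an arrow into $P-[a]$, since $a$ is safe for $P$. Because of the $b_x$, this arrow does not end in $E\times V$, so it ends in $P'$. Thus $a$ is safe for $P'$.

But $u$ has no link into $P'_c$. So $(u,c)\in\gamma(P')\cap[a]$, contradicting $(*)$.

(3) Otherwise there is a clopen $V\ni c$ such that $\{z\}\times V$ misses $[a]$. By Fact 2.3 (1), $a$ is then safe for $P':=P\cup(\{z\}\times V)$. But $(u,c)\in\gamma(P')\cap[a]$, again contradicting $(*)$. $\Box$

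The second lemma constructs hierarchies. A *piece* is a pair $(A,F)$, where $A\subseteq N$ is finite and nonempty, and $F$ is a set of links from $A$ to $N-A$. It *applies* to $X$ iff every $u\in A\cap X$ has a link in $F$ which ends in $X$. Write $(A,F)\rhd(A',F')$ iff some link of $F$ enters $A'$.

**Lemma 4.3.** Suppose we have a family of pieces with pairwise distinct first components, such that

1. for all finite $X$, the set $X-g(X)$ is the union of the sets $A\cap X$, where $(A,F)$ is in the family and applies to $X$,
2. $\rhd$ has no cycles on the family.

Then the contraction of the graph is given by a normal hierarchy.

**Proof.** For $(A,F)$ in the family, nonempty clopen $V\subseteq C$, and $B\in\mathcal Y$, put
$$B\prec A\times V\quad\text{iff}\quad\text{for some }d\in V,\text{ a link of }F\text{ enters }B_d.$$
No other set has anything below it. A cycle of $\prec$ would give a cycle of $\rhd$, so $\prec$ is a hierarchy.

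We show that $A\times V$ is safe for $P$ iff $(A,F)$ applies to $P_d$ for all $d\in V$. For "if", note that each $(u,x)\in F$ and $d\in V$ give an arrow from $(u,d)$ to $(x,d)$.

For "only if", suppose $c\in V$, and $u\in A\cap P_c$ has no $F$-link into $P_c$. Choose a clopen $V'$ with $c\in V'\subseteq V$ on which the sections of $P$ are constant. Put
$$B:=(P\cup(A\times V))-(\{u\}\times V').$$
Let $d\in V$. Every link of $F$ starts in $B_d$, except for the links from $u$ when $d\in V'$. These end outside $P_d\cup A$, and thus outside $B_d$. So $B\not\prec A\times V$, and Fact 2.3 (2), applied to the point $(u,c)$, shows that $A\times V$ is not safe.

By Fact 2.3 (3), no other safe set meets $P$. As sections are locally constant, $(u,c)\in P$ lies in a safe set iff $u\in A$ for some piece $(A,F)$ of the family which applies to $P_c$. By hypothesis (1), this means $u\notin g(P_c)$. $\Box$

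### 4.2 The infinite case

Let $L$ have countably infinitely many variables, and let $K$ be a complete consistent theory. An operator for $K$ is a set of pairs of formulas, and thus a point of a Cantor space.

**Proposition 4.4.** The set of safe contractions for $K$ is complete analytic. Consequently, no countable set of infinitary postulates characterizes it.

**Proof.** Given a relation $<$ and an operator $\div$, the statement "$<$ is a hierarchy which gives $\div$" quantifies only over formulas and finite sets of formulas. So it is a Borel condition, and the set of safe contractions is analytic.

A countable set of infinitary postulates defines a Borel set, since quantifiers over formulas are countable unions and intersections. A complete analytic set is not Borel. So the second statement follows from the first.

The set of trees on $\omega$ which have an infinite branch is complete analytic [Kec95, 27.1]. It thus suffices to find a continuous map from trees $T$ to operators $\div_T$, such that $\div_T$ is safe iff $T$ has an infinite branch.

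**The idea.** Each node $s$ gets an infinite path in the graph. In any one section, a formula has only finitely many countermodels on this path. The place where they stop chooses a child of $s$, and a blocker forces the formula for that child to be higher in the hierarchy. If we run out of the tree, we are sent back to the root, and this closes a cycle.

**Construction 4.5.** Let $T$ be a tree on $\omega$. Call a finite sequence $s$ *large* iff $|s|\leq1$, or there is $t\in T$ of the same length with $t(i)\leq s(i)$ for all $i$. Put
$$\tau(s,j):=\begin{cases}s^\frown j&\text{if }s^\frown j\text{ is large},\\ \emptyset&\text{otherwise},\end{cases}$$
where $\emptyset$ is the empty sequence. Note that always $\tau(s,j)\neq s$.

The set $N$ consists of points $x_s$ and $z_{s,j}$, for all finite sequences $s$ and all $j\in\omega$. The links are

- $(z_{s,j},x_s)$, without blockers,
- $(z_{s,j+1},z_{s,j})$, with the single blocker $x_{\tau(s,j)}$.

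This graph is acyclic.

Sort the models outside $M(K)$ by the first variable at which they differ from the one model of $K$. This splits them into countably many clopen Cantor sets, so we can identify $M-M(K)$ with $N\times C$, independently of $T$. Let $\div_T$ be the contraction of the graph.

Whether $\psi\in K\div_T\varphi$ depends on finitely many values of $\tau$, and each of these depends on the membership in $T$ of finitely many sequences. So $T\mapsto\div_T$ is continuous.

**Claim 4.6.** If $\div_T$ is safe, then $T$ has an infinite branch.

**Proof.** We use Lemma 4.2, and the numbers refer to its parts.

For each $s$, choose by (1) a formula $a_s$ which is safe for $\{z_{s,0},x_s\}$, with $z_{s,0}\in\langle a_s\rangle$. By (2),
$$z_{s,0}\to_{a_s}x_s.$$
Let $j(s)$ be the largest $j$ with $z_{s,j}\in\langle a_s\rangle$.

Fix $s$, and put $j:=j(s)$, $t:=\tau(s,j)$ and $X:=\{z_{s,j},z_{s,j+1},z_{t,0}\}$. As $t\neq s$, the only link inside $X$ is $(z_{s,j+1},z_{s,j})$, and its blocker is not in $X$. By (1), some $b_s$ is safe for $X$ and has $z_{s,j+1}\in\langle b_s\rangle$. We note:

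- $z_{s,j+1}\to_{b_s}z_{s,j}$, by (2).
- $z_{t,0}\notin\langle b_s\rangle$, by (2), as this point has no link into $X$.
- $x_t\in\langle b_s\rangle$, by (3), as $z_{s,j+1}\in g(X\cup\{x_t\})$.

By (4), the first item and the choice of $j$ give $a_s<b_s$. The other two give $b_s<a_t$.

Now put $s_0:=\emptyset$ and $s_{i+1}:=\tau(s_i,j(s_i))$. Then
$$a_{s_0}<b_{s_0}<a_{s_1}<b_{s_1}<\dots$$
As $<$ has no cycles, the sequence never returns to $\emptyset$. So the $s_i$ are the initial segments of some $f:\omega\to\omega$, and all of them are large. The nodes of $T$ which lie pointwise below $f$ thus form an infinite, finitely branching tree. By König's Lemma, it has an infinite branch. $\Box$

**Claim 4.7.** If $T$ has an infinite branch $f$, then $\div_T$ is safe.

**Proof.** We apply Lemma 4.3 to the following pieces.

- $Z_{s,j}$, for $j\geq f(|s|)$: the set $\{z_{s,0},\dots,z_{s,j}\}$, with all its links to $x_s$.
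- $Y_{s,j}$, for all $j$: the set $\{z_{s,j+1},x_{\tau(s,j)}\}$, with the link $(z_{s,j+1},z_{s,j})$.

The $Z$-pieces remove $z_{s,i}$ from $X$ exactly when $x_s\in X$. The piece $Y_{s,j}$ removes $z_{s,j+1}$ exactly when $z_{s,j}\in X$ and $x_{\tau(s,j)}\notin X$. Nothing else is removed, so hypothesis (1) holds.

The relation $\rhd$ can hold only in these cases:
$$Z_{s,j}\rhd Y_{r,i}\ \text{ with }\tau(r,i)=s,\qquad Y_{r,i}\rhd Y_{r,i-1},\qquad Y_{r,i}\rhd Z_{r,i}.$$
Suppose there is a cycle. It contains a $Z$-piece, and from one $Z$-piece to the next it has the form
$$Z_{s,l}\rhd Y_{r,i}\rhd\dots\rhd Y_{r,j}\rhd Z_{r,j},\qquad s=\tau(r,i),\quad i\geq j\geq f(|r|).$$
Reading the cycle backwards, we get a periodic sequence $r_0,r_1,\dots$ with $r_{k+1}=\tau(r_k,i_k)$ and $i_k\geq f(|r_k|)$.

The lengths cannot increase at every step, so $\emptyset$ occurs, and we may assume $r_0=\emptyset$. But then, by induction, $r_k$ has length $k$ and lies pointwise above the initial segment of $f$ of that length. Indeed, $r_k{}^\frown i_k$ again lies above an initial segment of $f$, so it is large and equals $r_{k+1}$. This contradicts periodicity.

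$\Box$ (Claim 4.7 and Proposition 4.4)

**Remark 4.8.** A complete analytic set is not coanalytic either. So it does not help to put universal quantifiers over sets of formulas in front of the postulates. Some existential second order quantifier, like "there is a hierarchy" in the definition, is unavoidable.

### 4.3 The finite case

The last proof used infinity in an essential way. We now show that the restriction to finite languages does not restore a characterization of the usual kind.

**Proposition 4.9.** Consider the class of all safe contractions in finite languages.

1. No set of universal postulates, finite or infinite, characterizes it.
2. No finite set of first order postulates characterizes it.

Both parts use the same example.

**Example 4.10.** Let $4\leq n\leq m$, $U:=\{u_1,\dots,u_n\}$ and $N:=U\cup\{v_1,\dots,v_m\}$. The links are $(u_i,v_j)$ for $i<n$ and all $j$, together with $(u_n,v_m)$. Put
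$$A_{ij}:=(U-\{u_{i+1}\})\cup\{v_{j-1},v_{j+1}\}\quad(i<n),\qquad A_{nm}:=(U-\{u_1\})\cup\{v_1\},$$
where $v_0$ and $v_{m+1}$ are omitted. The blockers of the link $(u_i,v_j)$ are the elements of $A_{ij}-\{u_i\}$.

Take a finite language with at least $n+m$ models, and a theory $K$ with exactly $n+m$ countermodels. Identify these with $N$, so $C$ is a single point. We show that the contraction of the graph is safe iff $n<m$.

*Case $n<m$.* Use the pieces $(A_{ij},\{(u_i,v_j)\})$. Their first components are distinct, and hypothesis (1) of Lemma 4.3 holds by the choice of blockers.

For $i<n$, only the links $(u_{i+1},v_{j\pm1})$ can enter $A_{ij}$, and only $(u_1,v_1)$ enters $A_{nm}$. So a cycle of $\rhd$ would give a sequence $j_1=1,j_2,\dots,j_n=m$ with steps $\pm1$. This is impossible, as $n<m$. Hence the contraction is safe.

*Case $n=m$.* Suppose there is a hierarchy. We use Lemma 4.2, and read $n+1$ as $1$. Put $X_i:=\{u_i,v_i,u_{i+1}\}$.

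No blocker of $(u_i,v_i)$ is in $X_i$. So some $a_i$ is safe for $X_i$, with $u_i\in\langle a_i\rangle$ and $u_i\to_{a_i}v_i$.

Every link from $u_{i+1}$ has $u_i$ as a blocker. So $u_{i+1}\in g(X_i)$, and thus $u_{i+1}\notin\langle a_i\rangle$.

In $X_i\cup\{v_{i+1}\}$, the link $(u_i,v_i)$ is blocked by $v_{i+1}$. The link $(u_i,v_{i+1})$ is blocked by $v_i$ if $i<n$, and does not exist if $i=n$. So $u_i\in g(X_i\cup\{v_{i+1}\})$, and thus $v_{i+1}\in\langle a_i\rangle$.

By Lemma 4.2 (4), $a_i<a_{i+1}$ for all $i$. This is a cycle, a contradiction. $\Box$

**Proof of Proposition 4.9.**

(1) For $n=m$, the contraction of Example 4.10 is not safe, but it satisfies $(JS)$. By Proposition 3.5, it has a safe extension in a finite language. So it satisfies every universal postulate which holds for all safe contractions in finite languages.

(2) Suppose finitely many first order postulates characterize the class. Code the contraction of Example 4.10 by the word $\mathsf u^n\mathsf v^m\mathsf k^l$, where $l$ is the number of models of $K$. The positions of the word are the models. As the language is finite, formulas up to equivalence are arbitrary sets of positions.

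The relations "$(u,x)$ is a link" and "$z$ blocks $(u,x)$" are first order definable from the letters and the order of positions, uniformly in $n,m,l$. So the atomic statements of Definition 2.4 are definable with set variables. The postulates thus translate into one monadic second order sentence about words.

By the theorem of Büchi, Elgot and Trakhtenbrot [Büc60], the finite words satisfying such a sentence are those accepted by some deterministic finite automaton. Whenever $4\leq n\leq m$ and $n+m+l$ is a power of $2$, this automaton accepts $\mathsf u^n\mathsf v^m\mathsf k^l$ iff $n<m$.

The powers of a map on a finite set are eventually periodic. So there are $p,q\geq1$ such that, for all $i\geq q$, the words $\mathsf u^i$ and $\mathsf u^{i+p}$ act in the same way on the states, and so do $\mathsf v^i$ and $\mathsf v^{i+p}$. Choose $n\geq p+q+4$, and $l\geq1$ such that $2n+l$ is a power of $2$. The automaton does not distinguish
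$$\mathsf u^n\mathsf v^n\mathsf k^l\qquad\text{and}\qquad\mathsf u^{n-p}\mathsf v^{n+p}\mathsf k^l.$$
But it has to reject the first word and accept the second. $\Box$

## 5 Conclusion

Joint Success is all that an acyclic hierarchy adds to the universal laws of basic contraction, and transitivity of the hierarchy adds nothing further. An operator which obeys these laws can fail to be safe only because its language lacks the formulas which the hierarchy needs. Whether a given language has enough of them cannot be expressed by postulates of the kinds in Section 4.
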